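\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumitem,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\DbZ}{D^b_{\operatorname{coh},Z}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
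\newcommand{\DqcZ}{D_{\operatorname{qc},Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\title[Tensor $t$-structures via depth]{A short proof of the classification \\ of tensor $t$-structures on \\ bounded derived categories of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark, Lank, Manali Rahul, and Parker classified the tensor $t$-structures on the bounded derived category of coherent sheaves, with prescribed support, of a finite-dimensional CM-excellent scheme. We give a short proof, in which truncations are built by one Noetherian induction. It uses neither Faltings' annihilator theorem nor the classification of compactly generated $t$-structures, and it needs no bound on the dimension. The same lemmas yield their regularity criterion in terms of perfect complexes.
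\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is known}

On a Noetherian scheme $X$ with a dualizing complex, every monotone and comonotone perversity defines a $t$-structure on $\Db(X)$. This goes back to Deligne \cite{Bez,AB}; see also Gabber \cite[Theorem 9.1]{Gab} and Kashiwara \cite[Theorem 5.9]{Kas}. In terms of Thomason filtrations, the condition on the perversity becomes the weak Cousin condition. Alonso, Jerem\'ias, and Saor\'in \cite{AJS} showed that these filtrations account for all $t$-structures when $X$ is affine. For tensor $t$-structures, still with a dualizing complex, Sahoo \cite{Sah} treats schemes and Lank \cite{Lan} treats algebraic spaces.

Takahashi \cite[Theorem 5.5]{Tak} extended the affine classification to CM-excellent rings of finite Krull dimension. To do so, he proved Faltings' annihilator theorem for complexes by a delicate reduction to Kawasaki's theorem for modules \cite{Kaw}.

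Clark, Lank, Manali Rahul, and Parker \cite[Theorem 1.2]{CLMP} obtained the classification for finite-dimensional CM-excellent schemes, with supports. Their proof lifts a tensor aisle to $\Dqc(X)$, where it is compactly generated by \cite{HLLP} and hence comes from a filtration by \cite{DS}. Local-to-global results for truncation functors then reduce the problem to rings, where the arguments of \cite{AJS,Tak} are adapted to supports.

\subsection{What we do}

We prove this classification directly, without assuming the affine case. Throughout, $X$ is a Noetherian scheme and $Z\subseteq X$ is a closed subset. For a Thomason filtration $\phi$ on $X$, put
\[
\cU_\phi=\{E\in\Dqc(X) : \supp\cH^n(E)\subseteq\phi(n)\text{ for all }n\}.
\]

Call a point $x$ \emph{bad} for a complex $E$ if $x\in\phi(n)$ for some $n$ such that the local cohomology $H^n_x(E)$ is nonzero. To truncate $E$ is to remove its bad points by taking the cone of a map from $\cU_\phi$. We work at a generic point $x$ of the closure of the bad set. One depth inequality shows both that $x$ is itself bad and that the offending local cohomology at $x$ has finite length. We can therefore remove $x$ using a coherent complex, and the closure of the bad set shrinks.

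In this way finiteness of local cohomology is needed only at the closed point of a local ring, where it follows from local duality. This is why no annihilator theorem appears. The outside inputs to the classification are textbook results and approximation by perfect complexes; they are stated in Reminder~\ref{rem:facts}.

\subsubsection{Relative weak Cousin}

The first two statements contain \cite[Proposition 1.1 and Theorem 1.2]{CLMP}. There $X$ is CM-excellent of finite Krull dimension. Here the dimension is arbitrary, and only $Z$, with its reduced structure, has to be CM-excellent.

\begin{proposition}\label{prop:main}
Assume that $Z$ is CM-excellent, and let $\phi$ be a Thomason filtration on $X$. The $t$-structure on $\DqcZ(X)$ associated to $\phi$ restricts to $\DbZ(X)$ exactly when $\phi$ is weak Cousin across $Z$.
\end{proposition}

\begin{theorem}\label{thm:main}
Assume that $Z$ is CM-excellent. Then $\phi\mapsto\cU_\phi\cap\DbZ(X)$ is a bijection
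\[
\left\{\begin{array}{c}\text{Thomason filtrations on $X$, supported on $Z$,}\\ \text{that are weak Cousin across $Z$}\end{array}\right\}
\longrightarrow
\{\otimes\text{-aisles on }\DbZ(X)\}.
\]
Its inverse sends $\cA$ to the filtration $n\mapsto\bigcup_{A\in\cA}\supp\cH^n(A)$.
\end{theorem}

Remark~\ref{rmk:conventions} compares our conventions with those of \cite{CLMP}.

\subsubsection{Restriction to perfects}

Smith \cite{Smi} and Neeman \cite{Nee} showed that bounded $t$-structures on perfect complexes detect regularity. The related results \cite[Theorem 1.3 and Corollary 1.4]{CLMP} also follow quickly from our lemmas. The corollary no longer needs a hypothesis of excellence or finite dimension.

\begin{theorem}\label{thm:perf}
The scheme $X$ is regular at all points of $Z$ if and only if some Thomason filtration on $X$ is constant on no connected component of $Z$ and has an associated $t$-structure that restricts to $\Perf_Z(X)$.
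\end{theorem}

\begin{corollary}\label{cor:perf}
The $t$-structure associated to a Thomason filtration $\phi$ restricts to $\Perf_Z(X)$ if and only if $\phi$ is weak Cousin across each connected component of $Z$ that lies in the regular locus of $X$, and constant on each of the other components.
\end{corollary}

\section{Preliminaries}

\subsection{Notation/convention}

Complexes are indexed cohomologically. The support of a complex is the union of the supports of its cohomology sheaves, and a subscript $Z$ on a category selects the objects supported in $Z$. The symbols $D^{\leq n}$, $D^{>n}$, $\tau^{\leq n}$, $\tau^{>n}$ refer to the standard $t$-structure, and $\Perf^{\leq0}(X)=\Perf(X)\cap D^{\leq0}$. We write $\sup C$ for the top degree in which $C$ has cohomology.

For $x\in X$, let $\fm_x$ be the maximal ideal of $\cO_{X,x}$, and put $H^i_x(E)=H^i_{\fm_x}(E_x)$. We write $x\rightsquigarrow y$ when $y\in\cl{x}$. In that case $c(x,y)$ denotes the dimension of the local ring at $y$ of the integral scheme $\cl{x}$.

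A Noetherian scheme is \textbf{CM-excellent} \cite[Definition 1.2]{Ces} if its local rings are universally catenary with Cohen--Macaulay formal fibers, and each integral closed subscheme has a nonempty Cohen--Macaulay open subscheme. These conditions pass to closed subschemes.

\begin{reminder}\label{rem:facts}
We use the following standard results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:depth} Let $C$ be a bounded below complex over a Noetherian local ring $(R,\fm,k)$. The least $i$ with $\Ext^i_R(k,C)\neq0$ is also the least $i$ with $H^i_\fm(C)\neq0$ \cite[Theorem I]{FI}. This number is $\depth C$, taken to be $\infty$ if there is no such $i$. The hypercohomology spectral sequence gives
\[
\depth C\geq\inf_i\,\bigl(i+\depth H^i(C)\bigr),
\]
and it gives $H^i_\fm(C)=H^i(C)$ when all cohomology of $C$ is $\fm$-torsion.

\item\label{F:duality} (Local duality.) If $(S,\mathfrak n)$ is a regular local ring and $F\in\Db(S)$, then $H^i_{\mathfrak n}(F)$ is the Matlis dual of $\Ext_S^{\dim S-i}(F,S)$ \cite[V.6]{Har}.

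\item\label{F:completion} (Cohen, Ratliff.) A complete Noetherian local ring is a quotient of a regular local ring, hence catenary. The completion of a universally catenary Noetherian local domain is equidimensional. See \cite[Theorems 29.4 and 31.7]{Mat}.

\item\label{F:injective} Each object of $\Db(X)$ is represented by a bounded below complex of quasi-coherent sheaves whose stalks are injective modules \cite[II.7.17--7.19]{Har}.

\item\label{F:approx} (Approximation.) For each coherent sheaf $F$ there is $P(F)\in\Perf^{\leq0}(X)$ with $\cH^0(P(F))\cong F$ and $\supp P(F)=\supp F$. This is the theorem of Lipman and Neeman \cite{LN} in the form \cite[Tag 08ES]{Stacks}, applied to the triple $(\supp F,F,-1)$. We abbreviate $P(\cO_{\cl{x}})$ to $P(x)$. On an affine scheme, a Koszul complex serves as $P(x)$.
\end{enumerate}
\end{reminder}

\subsection{\texorpdfstring{$t$}{t}-structures}

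Let $\cT$ be a triangulated category. For $\cA\subseteq\cT$, write $\cA^\perp$ for the class of $B\in\cT$ with $\Hom(\cA,B)=0$. A strictly full subcategory $\cA$ is an \textbf{aisle} if $\cA[1]\subseteq\cA$ and each $E\in\cT$ fits in a distinguished triangle
\[
A\to E\to B\to A[1],\qquad A\in\cA,\quad B\in\cA^\perp.
\]
Aisles correspond to $t$-structures. The triangle is unique up to isomorphism, and $\cA$ is the left orthogonal of $\cA^\perp$ \cite[\S1.3]{BBD}. The $t$-structure \textbf{restricts} to a strictly full triangulated subcategory if that subcategory contains $A$ and $B$ whenever it contains $E$.

An aisle on $\DbZ(X)$ is a \textbf{$\otimes$-aisle} if it is stable under $P\Lotimes-$ for all $P\in\Perf^{\leq0}(X)$.

\subsection{Thomason filtrations}

A \textbf{Thomason filtration} on $X$ is a sequence of specialization closed subsets $\phi(n)$, $n\in\mathbb Z$, with $\phi(n)\supseteq\phi(n+1)$. We write $\phi\cap Z$ for $n\mapsto\phi(n)\cap Z$, and call $\phi$ \textbf{supported on $Z$} if $\phi=\phi\cap Z$. It is \textbf{constant} on a subset $Y$ if either all $\phi(n)$ contain $Y$ or none of them meets $Y$.

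Following \cite{AJS,CLMP}, we call $\phi$ \textbf{weak Cousin across $Z$} if $y\in\phi(n)$ implies $x\in\phi(n-1)$ whenever $x\rightsquigarrow y$ are points of $Z$ with $c(x,y)=1$. Iterating along a chain of maximal length, we then have
\begin{equation}\label{eq:cousin}
y\in\phi(n)\ \Longrightarrow\ x\in\phi\bigl(n-c(x,y)\bigr)\qquad\text{for all }x\rightsquigarrow y\text{ in }Z.
\end{equation}

A complex $E$ lies in $\cU_\phi$ if and only if $E_x\in D^{\leq n-1}$ whenever $x\notin\phi(n)$. Hence $\cU_\phi$ is stable under extensions and under tensoring with $\Dqc^{\leq0}(X)$.

\begin{reminder}\label{rem:associated}
The \textbf{associated $t$-structure} of $\phi$ on $\Dqc(X)$ has aisle $\cU_\phi$. It is generated by perfect complexes, so that $\cU_\phi^\perp=(\cU_\phi\cap\Perf(X))^\perp$; see \cite{AJS,DS}. The associated $t$-structure on $\DqcZ(X)$ has aisle $\cU_{\phi\cap Z}$. We need this only to interpret the statements that mention associated $t$-structures. It plays no role in Theorem~\ref{thm:main}.
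\end{reminder}

\section{Key ingredients}

No excellence hypothesis is made in this section. We begin with two facts about depth. The first is a well-known formula of Foxby; see \cite{FI}.

\begin{lemma}\label{lem:formula}
Let $(R,\fm,k)$ be a Noetherian local ring, and let $A,B\in\Db(R)$ with $A\neq0$. Then $\depth\RHom_R(A,B)=\depth B-\sup A$.
\end{lemma}

\begin{proof}
Adjunction gives
\[
\RHom_R(k,\RHom_R(A,B))\cong\RHom_k(k\Lotimes_RA,\RHom_R(k,B)).
\]
By Nakayama's lemma, $\sup(k\Lotimes_RA)=\sup A$. As $k$ is a field, the cohomology of the right side starts in degree $\depth B-\sup A$.
\end{proof}

The second is a version for complexes of the depth formulas in \cite[6.3.1 and 6.10.6]{EGA}. Both Cohen--Macaulay conditions in the definition of CM-excellence will enter through it.

\begin{lemma}\label{lem:inequality}
Let $\fp$ be a prime of a Noetherian ring $R$, and let $E\in\Db(R)$. There is $f\in R\setminus\fp$ such that
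\[
\depth(E\otimes_RT)\geq\depth E_\fp+\depth(T/\fp T)
\]
for every Noetherian local ring $T$ that is flat over $R_f$ and satisfies $\fp T\neq T$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\fp$, and put $C=\RHom_R(K,E)$. The total cohomology of $C$ is a finitely generated module over the domain $R/\fp$. Choose $f\notin\fp$ so that every $H^i(C)_f$ is free over $(R/\fp)_f$.

Since $\sup K_\fp=\sup(K\otimes_RT)=0$, Lemma~\ref{lem:formula} gives
\[
\depth C_\fp=\depth E_\fp,\qquad\depth(C\otimes_RT)=\depth(E\otimes_RT).
\]
The cohomology of $C_\fp$ has finite length, so it vanishes in degrees below $\depth E_\fp$. By freeness, so does that of $C_f$. Thus the cohomology of $C\otimes_RT$ consists of finite free $T/\fp T$-modules in degrees at least $\depth E_\fp$. Now apply \ref{F:depth}.
\end{proof}

\begin{definition}
Let $\phi$ be a Thomason filtration on $X$ and $E\in\Db(X)$. The set of \textbf{bad points} of $E$ is
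\[
\Bad_\phi(E)=\{x\in X: x\in\phi(n)\text{ and }H^n_x(E)\neq0\text{ for some }n\}.
\]
A \textbf{$\phi$-triangle} for $E$ is a distinguished triangle $A\to E\to B\to A[1]$ in $\Db(X)$ with $A\in\cU_\phi$ and $\Bad_\phi(B)=\emptyset$.
\end{definition}

Bad points lie in $\supp E$. Since $\phi$ is decreasing,
\begin{equation}\label{eq:good}
x\notin\Bad_\phi(E)\iff\depth E_x>n\text{ for every $n$ with }x\in\phi(n).
\end{equation}

Next we compute right orthogonals. Descriptions of this kind are familiar from perverse coherent sheaves \cite{AB}. For compactly generated tensor $t$-structures on $\Dqc(X)$, descriptions by depth and by the internal Hom appear in \cite{HHL}.

\begin{lemma}\label{lem:orthogonal}
Let $\cA\subseteq\Db(X)$ be stable under tensoring with $\Perf^{\leq0}(X)$. Then
\[
\phi_\cA(n)=\bigcup_{A\in\cA}\supp\cH^n(A)
\]
is a Thomason filtration. An object $B\in\Db(X)$ satisfies $\Hom(\cA,B)=0$ if and only if $\Bad_{\phi_\cA}(B)=\emptyset$.
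\end{lemma}

\begin{proof}
Tensoring with $\cO_X[1]$ shows that $\phi_\cA$ is decreasing. For $A\in\cA$, consider the complex $C=\mathbf R\mathcal{H}om(A,B)$. It is bounded below with coherent cohomology, and $C_x=\RHom(A_x,B_x)$. By adjunction, $\Hom(\cA,B)=0$ says that each such $C$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $\Hom(P,C)=0$ for all $P\in\Perf^{\leq0}(X)$.
\end{enumerate}
By \eqref{eq:good} and Lemma~\ref{lem:formula}, $\Bad_{\phi_\cA}(B)=\emptyset$ says that each such $C$ satisfies
\begin{enumerate}[label=(\alph*),start=2]
\item $\depth C_x>0$ for all $x\in X$.
\end{enumerate}
If $C\in D^{>0}$, both conditions hold. Otherwise let $F=\cH^m(C)$, with $m\leq0$, be the lowest nonzero cohomology sheaf. The composite $P(F)[-m]\to F[-m]\to C$ is nonzero on $\cH^m$, so (a) fails. At a generic point $x$ of $\supp F$ we have $H^m_x(C)=F_x\neq0$, so (b) fails too.
\end{proof}

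Let $\cT$ be $\DbZ(X)$ or $\Perf_Z(X)$. Lemma~\ref{lem:orthogonal} applies to $\cU_\phi\cap\cT$. This category contains $P(x)[-n]$ for each $x\in\phi(n)\cap Z$, so
\begin{equation}\label{eq:recover}
\phi_{\cU_\phi\cap\cT}=\phi\cap Z.
\end{equation}

\begin{corollary}\label{cor:dictionary}
Let $\cT$ be $\DbZ(X)$ or $\Perf_Z(X)$. For a Thomason filtration $\phi$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\cU_\phi\cap\cT$ is an aisle on $\cT$;
\item every object of $\cT$ has a $\phi$-triangle with terms in $\cT$;
\item the associated $t$-structure on $\Dqc(X)$ restricts to $\cT$;
\item the associated $t$-structure on $\DqcZ(X)$ restricts to $\cT$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:orthogonal} and \eqref{eq:recover}, an object $B\in\DbZ(X)$ is right orthogonal to $\cU_\phi\cap\cT$ if and only if $\Bad_\phi(B)=\emptyset$. This gives $(1)\Leftrightarrow(2)$. The same assertion for $Z=X$ and $\cT=\Perf(X)$, together with Reminder~\ref{rem:associated}, identifies $\cU_\phi^\perp\cap\Db(X)$ with the complexes that have no bad points. This gives $(2)\Leftrightarrow(3)$. Replacing $\phi$ by $\phi\cap Z$ leaves (1) unchanged and turns (3) into (4).
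\end{proof}

\begin{lemma}\label{lem:support}
In a $\phi$-triangle $A\to E\to B\to A[1]$, every generic point of $\supp A$ is bad for $E$. In particular, $A$ and $B$ are supported in $\supp E$.
\end{lemma}

\begin{proof}
Let $x$ be a generic point of $\supp A$, and choose $n$ with $H^n(A_x)\neq0$. Then $x\in\phi(n)\subseteq\phi(n-1)$, so $H^{n-1}_x(B)=0$. Hence $H^n_x(A)=H^n(A_x)$ injects into $H^n_x(E)$.
\end{proof}

\section{Relative weak Cousin}

We first show that the weak Cousin condition is necessary, on any Noetherian scheme. As in \cite[Theorem 4.4]{AJS}, the obstruction is a local cohomology module in dimension one that is not finitely generated.

\begin{lemma}\label{lem:necessary}
If every object of $\Perf_Z(X)$ has a $\phi$-triangle, then $\phi$ is weak Cousin across $Z$.
\end{lemma}

\begin{proof}
Suppose that $x\rightsquigarrow y$ in $Z$ satisfy $c(x,y)=1$, $y\in\phi(n)$, and $x\notin\phi(n-1)$. Let $E$ be the shift of $P(x)$ for which the lowest nonzero cohomology of $E_x$ is in degree $n-1$. Then $x$ is not bad for $E$, and it is the only proper generalization of $y$ in $\supp E$.

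Take a $\phi$-triangle $A\to E\to B\to A[1]$. By Lemma~\ref{lem:support}, no proper generalization of $y$ lies in $\supp A$, so $H^n_y(A)=H^n(A_y)$ has finite length. As $H^n_y(B)=0$, the module $H^n_y(E)$ has finite length as well.

Choose $f\in\fm_y$ outside the prime corresponding to $x$. The zero locus of $f$ meets the support of $E_y$ only in $y$, so $\mathbf R\Gamma_{\fm_y}(E_y)=\mathbf R\Gamma_{(f)}(E_y)$. This yields an exact sequence
\[
H^{n-1}(E_y)\to H^{n-1}(E_y)[1/f]\to H^n_y(E).
\]
The middle term is therefore finitely generated over $\cO_{X,y}$, and so it is zero by Nakayama's lemma. But its localization at $x$ is $H^{n-1}(E_x)\neq0$, a contradiction.
\end{proof}

For sufficiency we need the closed point case of Grothendieck's finiteness theorem \cite[VIII.2.1]{SGA}, for complexes. With Lemma~\ref{lem:inequality} in hand, the classical proof by duality applies.

\begin{lemma}\label{lem:finite}
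Let $(R,\fm)$ be a Noetherian local ring, $E\in\Db(R)$, and $n\in\mathbb Z$. Assume that for each prime $\fp\neq\fm$ in $\supp E$, the ring $R/\fp$ is universally catenary with Cohen--Macaulay formal fibers, and
\[
\depth E_\fp+\dim R/\fp>n.
\]
Then $H^n_\fm(E)$ has finite length.
\end{lemma}

\begin{proof}
Write $\widehat R$ as a quotient of a regular local ring $S$, and view $F=E\otimes_R\widehat R$ in $\Db(S)$. Local cohomology is unchanged by these operations. By \ref{F:duality}, $H^n_\fm(E)$ is thus the Matlis dual of the finitely generated module $N=\Ext_S^{\dim S-n}(F,S)$. It suffices to show that $N_\fq=0$ for each nonmaximal prime $\fq$ of $S$ in $\supp F$.

Put $T=\widehat R_\fq$ and $e=\dim S/\fq$. Let $\fp\subseteq R$ be the preimage of the maximal ideal of $T$. Then $T$ is flat over $R_\fp$, and $\fp$ is a nonmaximal prime in $\supp E$. The ring $T/\fp T$ is a local ring of a formal fiber of $R/\fp$, so it is Cohen--Macaulay. Its dimension is $\dim R/\fp-e$, because $\widehat R/\fp\widehat R$ is equidimensional and catenary by \ref{F:completion}. Lemma~\ref{lem:inequality} gives
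\[
\depth F_\fq\geq\depth E_\fp+\dim R/\fp-e>n-e.
\]
Hence $H^{n-e}_{\fq S_\fq}(F_\fq)=0$. Since $\dim S_\fq=\dim S-e$, this module is the Matlis dual of $N_\fq$ by \ref{F:duality}. So $N_\fq=0$.
\end{proof}

The next lemma is the main step of the argument.

\begin{lemma}\label{lem:generic}
Assume that $Z$ is CM-excellent and $\phi$ is weak Cousin across $Z$. Let $E\in\DbZ(X)$, and let $x$ be a generic point of the closure $W$ of $\Bad_\phi(E)$. Then:
\begin{enumerate}
\item $x$ is bad for $E$;
\item $H^n_x(E)$ has finite length for every $n$ with $x\in\phi(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integral scheme $\cl{x}\subseteq Z$ has a nonempty Cohen--Macaulay open subscheme. Apply Lemma~\ref{lem:inequality} on an affine neighborhood of $x$, with $T=\cO_{X,y}$. We find a nonempty open $U\subseteq\cl{x}$ such that
\[
\depth E_y\geq\depth E_x+c(x,y)\qquad\text{for all }y\in U.
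\]
Since $\cl{x}$ is an irreducible component of $W$, the set $U$ contains a nonempty open subset of $W$, and hence a bad point $y$. Choose $n$ with $y\in\phi(n)$ and $\depth E_y\leq n$. Then $\depth E_x\leq n-c(x,y)$, while $x\in\phi(n-c(x,y))$ by \eqref{eq:cousin}. So $x$ is bad by \eqref{eq:good}.

(2) Let $z\in\supp E$ be a proper generalization of $x$. Then $z\notin W$, so $z$ is not bad. As $z\in\phi(n-c(z,x))$ by \eqref{eq:cousin}, we get $\depth E_z+c(z,x)>n$. Thus Lemma~\ref{lem:finite} applies to $E_x$ over $\cO_{X,x}$.
\end{proof}

The use of Grothendieck's finiteness theorem to get coherent truncations is due to Deligne (see \cite{Bez}), and the passage from the weak Cousin condition to the inequality in (2) also occurs in \cite[Lemma 5.3]{Tak}. Truncations are built by Noetherian induction in \cite{Bez,AB}, with the help of a dualizing complex. Our induction is on the closure of the bad set.

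\begin{proposition}\label{prop:sufficient}
Assume that $Z$ is CM-excellent and $\phi$ is weak Cousin across $Z$. Then every $E\in\DbZ(X)$ has a $\phi$-triangle, and its terms lie in $\DbZ(X)$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:support}. For existence, we use Noetherian induction on the closure $W$ of $\Bad_\phi(E)$. If $W$ is empty, take $0\to E\to E\to0$. Otherwise let $x$ be a generic point of $W$, and put $V=\cl{x}$. The point $x$ is bad by Lemma~\ref{lem:generic}(1), and only finitely many $H^i_x(E)$ are nonzero. So there is a largest $n$ with $x\in\phi(n)$ and $H^n_x(E)\neq0$.

Represent $E$ by a complex $I$ as in \ref{F:injective}, and consider the subcomplex
\[
G=\tau^{\leq n}\,\underline{\Gamma}_V(I)\subseteq I,
\]
where $\underline\Gamma_V$ denotes the subsheaf of sections supported in $V$. This is a bounded complex of quasi-coherent sheaves supported in $V$. Its stalk $G_x=\tau^{\leq n}\mathbf R\Gamma_{\fm_x}(E_x)$ has cohomology of finite length by Lemma~\ref{lem:generic}(2).

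By descending induction on $i$, choose coherent subsheaves $A^i\subseteq G^i$ such that $d(A^i)=A^{i+1}\cap d(G^i)$ and $A^i_x$ contains cocycles generating $H^i(G_x)$. This is possible because $d^{-1}(A^{i+1})\subseteq G^i$ is the directed union of its coherent subsheaves, and any large enough one has both properties. The first property makes $A$ a subcomplex whose cohomology injects into that of $G$. The second then makes $A_x\to G_x$ a quasi-isomorphism. The complex $A$ lies in degrees at most $n$ and is supported in $V\subseteq\phi(n)\cap Z$, so $A\in\cU_\phi\cap\DbZ(X)$.

Let $E'$ be the cone of $A\to E$. The map $H^i_x(A)\to H^i_x(E)$ is bijective for $i\leq n$, and its source is zero for $i>n$. Therefore
\[
H^i_x(E')=0\quad\text{for }i\leq n,\qquad H^i_x(E')\cong H^i_x(E)\quad\text{for }i>n.
\]
By the choice of $n$, the point $x$ is not bad for $E'$. Since $E'$ agrees with $E$ outside $V\subseteq W$, the closure of $\Bad_\phi(E')$ is contained in $W$. It is not all of $W$, for then $x$ would be bad for $E'$ by Lemma~\ref{lem:generic}(1).

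By induction there is a $\phi$-triangle $A'\to E'\to B\to A'[1]$. Complete the composite $E\to E'\to B$ to a triangle $A''\to E\to B\to A''[1]$. The octahedral axiom gives a triangle $A\to A''\to A'\to A[1]$. Hence $A''\in\cU_\phi$, and we have a $\phi$-triangle for $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Combine Corollary~\ref{cor:dictionary} with Lemma~\ref{lem:necessary} and Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cT=\DbZ(X)$. By Lemma~\ref{lem:necessary}, Proposition~\ref{prop:sufficient}, and $(1)\Leftrightarrow(2)$ in Corollary~\ref{cor:dictionary}, the category $\cU_\phi\cap\cT$ is an aisle if and only if $\phi$ is weak Cousin across $Z$. It is then a $\otimes$-aisle. When $\phi$ is supported on $Z$, it is recovered from this aisle by \eqref{eq:recover}.

It remains to show that every $\otimes$-aisle $\cA$ has this form. The filtration $\phi=\phi_\cA$ is supported on $Z$, and $\cA\subseteq\cU_\phi\cap\cT$. By Lemma~\ref{lem:orthogonal} and \eqref{eq:recover}, these two categories have the same right orthogonal in $\cT$. Since $\cA$ is the left orthogonal of $\cA^\perp$, they are equal.
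\end{proof}

\begin{remark}\label{rmk:conventions}
The aisle $\cU_\phi\cap\DbZ(X)$ depends only on $\phi\cap Z$. So the filtrations in \cite[Theorem 1.2]{CLMP} must be understood to be supported on $Z$, as are those constructed in its proof.

In \cite{CLMP}, a $\otimes$-aisle is required to be stable under tensoring with $D^{\leq0}_{\operatorname{coh}}(X)$. Such products can be unbounded, so we read this as a condition on the products that are bounded. It implies our condition. Conversely, each of our $\otimes$-aisles satisfies it, being of the form $\cU_\phi\cap\DbZ(X)$. The two definitions therefore agree.
\end{remark}

\section{Restriction to perfects}

Here $Z$ is again an arbitrary closed subset of $X$. Regularity is detected by truncating a perfect complex to obtain the residue field, as in \cite[Lemma 5.2]{CLMP}.

\begin{lemma}\label{lem:regular}
Suppose that the $t$-structure associated to $\phi$ restricts to $\Perf_Z(X)$. Then $\phi$ is weak Cousin across $Z$. If $\phi$ is not constant on a connected component $Y$ of $Z$, then $X$ is regular at all points of $Y$.
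\end{lemma}

\begin{proof}
The first claim follows from Corollary~\ref{cor:dictionary} and Lemma~\ref{lem:necessary}. By \eqref{eq:cousin}, the sets $Y\cap\bigcup_n\phi(n)$ and $Y\cap\bigcap_n\phi(n)$ are stable under generalization in $Y$, as well as under specialization. Each of them and its complement are thus unions of irreducible components of $Y$, so each is empty or all of $Y$. As $\phi$ is not constant on $Y$, the first set is $Y$ and the second is empty.

Given $x\in Y$, we can therefore choose $n$ with $x\in\phi(n)\setminus\phi(n+1)$. Take a $\phi$-triangle $A\to E\to B\to A[1]$ with perfect terms for $E=P(x)[-n-1]$. Since $x\notin\phi(n+1)$, we have $A_x\in D^{\leq n}$. By Lemma~\ref{lem:support}, the cohomology of $B_x$ has finite length, so $H^i(B_x)=H^i_x(B)=0$ for $i\leq n$. Hence
\[
B_x\cong\tau^{>n}E_x\cong k(x)[-n-1].
\]
The residue field $k(x)$ is thus perfect over $\cO_{X,x}$, and this ring is regular.
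\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
If $X$ is regular at all points of $Z$, then $\Perf_Z(X)=\DbZ(X)$, and the standard $t$-structure restricts to this category. Its filtration, which is $X$ for $n\leq0$ and empty for $n>0$, is constant on no component of $Z$. The converse is Lemma~\ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perf}]
Necessity is Lemma~\ref{lem:regular}. For sufficiency, note that each object of $\Perf_Z(X)$ is a finite direct sum of perfect complexes supported in single connected components of $Z$. By Corollary~\ref{cor:dictionary}, it suffices to find a $\phi$-triangle in $\Perf_Y(X)$ for each component $Y$ and each $E\in\Perf_Y(X)$. If $\phi$ is constant on $Y$, then $E\in\cU_\phi$ or $\Bad_\phi(E)=\emptyset$, and a trivial triangle will do.

Otherwise $Y$ lies in the regular locus and $\phi$ is weak Cousin across $Y$. The local rings of $Y$ are quotients of regular local rings, so they are universally catenary with Cohen--Macaulay formal fibers \cite[Theorems 17.9 and 23.3]{Mat}. Near its generic point, an integral closed subscheme of $Y$ is cut out in $X$ by a regular sequence, so it is Cohen--Macaulay there. Thus $Y$ is CM-excellent, and Proposition~\ref{prop:sufficient} gives a $\phi$-triangle in $D^b_{\operatorname{coh},Y}(X)=\Perf_Y(X)$.
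\end{proof}

\end{document}
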